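\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\kk}{\mathbb K}
\newcommand{\kx}{\mathbf x}
\newcommand{\CG}{\mathcal G}
\newcommand{\CH}{\mathcal H}
\newcommand{\CK}{\mathcal K}
\newcommand{\CM}{\mathcal M}
\newcommand{\CO}{\mathcal O}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\qed}{\hspace*{\fill}$\Box$\par\medbreak}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{ex}[theorem]{Example}
\begin{document}
\title{\bf Universality in the Graph of Monomial Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
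The connected components of a multigraded Hilbert scheme match those of its
graph of monomial ideals, for all gradings, exactly when the ground field has
an algebraically closed subfield. This removes the positivity hypothesis from a
theorem of Altmann and Sturmfels. Up to a torus factor, every affine scheme of
finite type over $\Z$ is the scheme of edge ideals between two monomial ideals
in three variables. In two variables the graph depends on the characteristic,
and adjacency is NP-hard over every field except possibly $\F_2$. Over $\Q$ and
$\R$, adjacency of partitions encodes arbitrary systems of polynomial equations.
\end{abstract}

\section{Edge schemes}

Every ideal in the polynomial ring $\kk[\kx]=\kk[x_1,\dots,x_n]$ degenerates to
a monomial ideal. Altmann and Sturmfels \cite{AS} collected the simplest of
these degenerations in a graph and used it to study the connectivity of
multigraded Hilbert schemes. We determine the range of that method, and we show
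that the edges of the graph can be arbitrarily complicated.

{\bf Definition.}
Two distinct monomial ideals $M,N$ are {\em adjacent over the field $\kk$} if
some ideal in $\kk[\kx]$ has $M$ and $N$ as its only initial monomial ideals.
This defines a graph $\CG_{n,\kk}$. The ideals of finite colength in
$\CG_{2,\kk}$ form the {\em graph of partitions}.

It was conjectured in \cite{AS} that the graph of partitions does not depend on
$\kk$, and a combinatorial description of it was asked for. Hering and Maclagan
\cite{HM} found an edge that exists over $\R$ but not over $\Q$, and Silversmith
\cite{Sil} extended their example to a family. All these edges exist over every
algebraically closed field. There are also combinatorial necessary conditions
for adjacency \cite{HM}, and there is a combinatorial subgraph common to all
infinite fields \cite{MS}. Our results are Theorem \ref{components} on
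connectivity, Theorem \ref{three} on edges in three variables, and
Theorem~\ref{two} on partitions.

Fix a primitive vector $c\in\Z^n$ with entries of both signs, and grade
$\kk[\kx]$ by $\Z^n/\Z c$. A non-monomial homogeneous ideal $I$ is an
{\em edge ideal}. List the monomials of each degree so that $\kx^{u+c}$ comes
before $\kx^u$. The {\em forward basis} of $\kk[\kx]/I$ consists of the
monomials that are not congruent to a combination of earlier ones. The
{\em backward basis} is defined using the reverse order. These are the standard
monomials of the two initial ideals of $I$.

The {\em edge scheme} $\Omega_c(M,N)$ parametrizes the homogeneous ideals whose
forward and backward bases are the standard monomials of $M$ and of $N$. It is
affine of finite type over $\Z$, with equations given by
\cite[Algorithm 5]{AS}. Its points over a ring are the homogeneous ideals for
which both sets are bases of the quotient, and every other monomial expands in
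earlier elements of the first basis and in later elements of the second.

\begin{lemma}\label{adjacent}
Let $M,N$ have the same $(\Z^n/\Z c)$-graded Hilbert function. Suppose that in
some degree the positions of the standard monomials of $M$ have a smaller sum
than those of $N$. Then $M$ and $N$ are adjacent over $\kk$ if and only if
$\Omega_c(M,N)$ has a $\kk$-point.
\end{lemma}

{\sl Proof: }
By \cite[Proposition 3]{AS}, adjacency means that $\Omega_{c'}(M,N)$ has a
$\kk$-point for some primitive $c'$. By \cite[Lemma 12]{AS}, such a $c'$ has
degree zero in every positive torsion-free grading in which $M$ and $N$ have the
same Hilbert function. So $c'=\pm c$. A forward basis minimizes the sum of
positions among all monomial bases, which excludes $c'=-c$.
\qed

\begin{lemma}\label{split}
Let $V=V_1\oplus\dots\oplus V_s$ be obtained by cutting an ordered basis into
consecutive blocks, and let $W\subseteq V$ be a subspace. If each block contains
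equally many elements of the forward and of the backward basis of $V/W$, then
$W=\bigoplus_j(W\cap V_j)$. If the two bases coincide, then $W$ is spanned by
the remaining basis vectors of $V$. The last assertion holds over any ring.
\end{lemma}

{\sl Proof: }
For each $j$, the images of $V_1+\dots+V_j$ and $V_{j+1}+\dots+V_s$ in $V/W$
have complementary dimensions. Hence $W$ splits at every cut. If the bases
coincide, the expansion of any other basis vector of $V$ uses only earlier
elements and only later ones, so it is zero.
\qed

\section{Connected components}

Consider a grading $\deg:\Z^n\to A$ by an abelian group and a function
$h:A\to\N$. Let $\Hilb_h$ be the multigraded Hilbert scheme over $\kk$ of Haiman
and Sturmfels \cite{HS}. For $\CH\subseteq\Hilb_h$, the graph $\CG(\CH)$ is
formed by the monomial ideals and the edge ideals of $\kk[\kx]$ that lie in
$\CH$.

For positive gradings by $\Z^q$ and $\kk=\R$ or $\C$,
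\cite[Corollary 16]{AS} states that $\Hilb_h$ is connected if and only if
$\CG(\Hilb_h)$ is. The toric case is due to Maclagan and Thomas \cite{MT}.
Ki\c{s}isel and \"Ozkan \cite{KO} proved the analogue for proper schemes with a
torus action with isolated fixed points, over algebraically closed fields. For
other gradings $\Hilb_h$ need not be proper, and the question was left open in
\cite{AS}.

\begin{theorem}\label{components}
The following conditions on a field $\kk$ are equivalent.

\noindent{\rm (a)} $\kk$ contains an algebraically closed field.

\noindent{\rm (b)} For every $n$, every grading and every $h$, the natural map
from connected components of $\CG(\Hilb_h)$ to connected components of $\Hilb_h$
is bijective.

\noindent If {\rm (a)} fails, then {\rm (b)} fails for a positive torsion-free
grading.
\end{theorem}

The first implication rests on the next lemma. Its proof is a descent along
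torus orbits in the style of Bia{\l}ynicki-Birula, with Gr\"obner degenerations
taking the place of properness.

\begin{lemma}\label{irreducible}
Let $\kk$ be algebraically closed, and let $\CH\subseteq\Hilb_h$ be closed,
irreducible and stable under $T=(\kk^*)^n$. Then $\CG(\CH)$ is non-empty and
connected.
\end{lemma}

{\sl Proof: }
The construction in \cite[\S\S 2--3]{HS} embeds $\Hilb_h$ equivariantly as a
locally closed subscheme of $\PP(V)$ for a finite-dimensional $T$-module $V$.
The fixed points are the monomial ideals, and they are finite in number. Choose
$w\in\Z^n$ with positive entries that separates the characters of $V$. Let
$\sigma$ be the one-parameter subgroup with
$\lim_{t\to0}\sigma(t)I={\rm in}_w(I)$. For $I\in\CH$ this limit is a monomial
ideal in $\CH$. Write $p=\sum p_k$ for the decomposition of $p\in V$ by
$\sigma$-weights. The limit of $[p]$ is its non-zero component of lowest weight.

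Let $k_0$ be the lowest weight occurring on $\CH$. On the irreducible open set
$\CH^\circ=\{p_{k_0}\ne0\}$, the morphism $[p]\mapsto[p_{k_0}]$ takes finitely
many values, so it is constant. Its value $M_0$ is the only monomial ideal of
weight $k_0$ in $\CH$. It suffices to join each monomial ideal $M\in\CH$ of
weight $m>k_0$ to one of smaller weight.

Choose a curve germ $p(s)\in V[[s]]$ in $\CH$ with $[p(0)]=M$ and with generic
point in $\CH^\circ$. Put $r=\min_{k<m}{\rm ord}(p_k)/(m-k)>0$. After a
substitution $s\mapsto s^e$ we may assume $r\in\Z$. Let $P$ be the value at
$s=0$ of
\[
s^{-rm}\sigma(s^r)\,p(s)\;=\;\sum_k s^{r(k-m)}p_k(s).
\]
Then $[P]\in\overline\CH$. The top component of $P$ is $p(0)$, and some lower
component is non-zero. So $M$ corresponds to a vertex of the weight polytope of
$P$, which is not a point. Retain only the components of $P$ on one edge at this
vertex. This gives a point $I\in\overline\CH$ whose orbit is one-dimensional and
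has $M$ in its closure. Since $\CH$ is open in $\overline\CH$ and $T$-stable,
$I\in\CH$. The ideal $M'={\rm in}_w(I)\in\CH$ has smaller weight than $M$.

The ideal $I$ is homogeneous modulo $\Z c$ for some primitive $c$. Its limits
$M$ and $M'$ have the same Hilbert function for the grading by
$\Z^n/(\Z c\cap\ker\deg)$. If $c\ge0$ or $c\le0$, the monomials of each such
degree form a chain under divisibility, and this forces $M=M'$
(cf.\ \cite[\S2]{HM}). Hence $c$ has entries of both signs, and $I$ is an edge
ideal joining $M$ and $M'$.
\qed

{\sl Proof of Theorem \ref{components}: }
The ends of an edge lie on one orbit closure, so the map in (b) is defined. Let
$\kk$ be algebraically closed. By Lemma \ref{irreducible}, each irreducible
component of $\Hilb_h$ has a non-empty connected graph, and two components that
meet share a monomial ideal. This gives (b). Extending an algebraically closed
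field preserves the connected components of $\Hilb_h$ and all edges. So (a)
implies (b).

Suppose (a) fails, and let $k$ be the prime field. Some finite Galois extension
of $k$ does not embed in $\kk$. Hence some form $f\in k[X,Y]$ of degree $m\ge2$
has no linear factor over $\kk$. Put $V=k[X,Y]_m$. Consider the hyperplane
$V_1=(X-Y)\,k[X,Y]_{m-1}$ and the lines $V_2,\dots,V_{m+2}$ spanned by the
monomials. They form a projective frame. As $k$ is a prime field and
$\dim V\ge3$, von Staudt's classical constructions produce every subspace of $V$
from this frame by sums and intersections. So the list can be continued to
$V_1,\dots,V_r$, where $V_r=kf$ and each new member is the sum or the
intersection of two earlier ones. Let $V_0$ be the hyperplane of multiples of a
linear factor $\ell_0$ of $f$ over $\overline\kk$.

We use the variables $x_1,x_2,y_1,y_2,z_0,\dots,z_r$, graded by $\Z^{r+5}/\Z c$
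with $c=(1,1,-1,-1,0,\dots,0)$. Put $X=x_1x_2$ and $Y=y_1y_2$. Let $I$ be the
ideal over $\overline\kk$ generated by
\begin{itemize}
\item $z_0\ell_0$ and $z_1(X-Y)$,
\item $z_\alpha x_1^iy_1^{m-i}$, where $2\le\alpha\le m+2$ and
$V_\alpha=kX^iY^{m-i}$,
\item $z_\alpha V_\alpha$ for $\alpha>m+2$.
\end{itemize}
In the degrees of $z_\alpha X^m$ and $z_\alpha z_\beta X^m$, the ideal $I$ is
spanned by $z_\alpha V_\alpha$ and by $z_\alpha z_\beta(V_\alpha+V_\beta)$. Let
$h$ be its Hilbert function.

Let $I'$ be a $\kk$-point of $\Hilb_h$. It contains the generators of the second
kind, because each is the only monomial of its degree. It also contains
$z_0\ell_0'$ and $z_1\ell_1'$ for linear forms $\ell_0',\ell_1'\in\kk[X,Y]$,
unique up to scaling. Write $z_\alpha V'_\alpha$ for its piece in the degree of
$z_\alpha X^m$. Then $\dim V'_\alpha=\dim V_\alpha$. The value of $h$ in the
degree of $z_\alpha z_\beta X^m$ shows that $V_\alpha\subseteq V_\beta$ implies
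$V'_\alpha\subseteq V'_\beta$.

If $\ell_1'$ is not a monomial, we rescale $x_1$ so that $\ell_1'=X-Y$. Induction
on $\alpha$ then gives $V'_\alpha=\kk\otimes V_\alpha$ for all $\alpha\ge1$.
Hence $f\in V'_0$, so $\ell_0'$ divides $f$, a contradiction. Thus every
$\kk$-point contains $z_1X$ or $z_1Y$, and no edge of $\CG(\Hilb_h)$ joins ideals
of the two types. But the two initial ideals of $I$ have different types, and
they lie on the same component of $\Hilb_h$.
\qed

In particular, the real case of \cite[Corollary 16]{AS} needs a correction. Here
is an instance in which the whole Hilbert scheme is connected.

\begin{ex}\rm
Grade $S=\R[x_1,x_2,y_1,y_2,z]$ by $\Z^5/\Z(1,1,-1,-1,0)$, with $X,Y$ as above.
The {\em level} $\max(i_1,i_2)+\max(j_1,j_2)+k$ of
$x_1^{i_1}x_2^{i_2}y_1^{j_1}y_2^{j_2}z^k$ depends only on its degree. Let $J$ be
generated by $x_1^3,x_2^3,y_1^3,y_2^3,z^2$ and all monomials of level at least
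four. To define $h$, lower the Hilbert function of $S/J$ by two in the degree of
$zX^2$, and by one in the degrees of $X^2$, $uX^2$, $X^3$, $zX$, $uzX$, for
$u\in\{x_1,x_2,y_1,y_2\}$.

Every ideal in $\Hilb_h$ contains $J$, since $h$ vanishes in the degrees of the
generators of $J$. It also contains a quadric $q=\gamma X^2+\beta XY+\alpha Y^2$
and a form $z\ell$ with $\ell=aX+bY$. Modulo $J$, its pieces in the degrees of
$uzX$ and $zX^2$ are generated by $z\ell$. So $q=\ell\cdot(a'X+b'Y)$. Its line in
the degree of $X^3$ contains $Xq$ and $Yq$. Such a line exists exactly when
$\beta^2=\alpha\gamma$, and it is then unique. It determines the lines in the
degrees of $uX^2$, since multiplication by the partner of $u$ is bijective there.
There are no further conditions. So $\Hilb_h$ maps bijectively, on complex
points, to the connected curve
\[
(ab')^2+(ab')(a'b)+(a'b)^2\;=\;0\qquad\mbox{in }\ \PP^1\times\PP^1 .
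\]
It is projective, hence connected. Its only real points are two monomial ideals,
so its graph over $\R$ has two vertices and no edge.
\end{ex}

For positive torsion-free gradings, $\CG(\Hilb_h)$ is an induced subgraph of
$\CG_{n,\kk}$ \cite[Theorem 11]{AS}. There positivity cannot be dropped, even
for toric Hilbert schemes. This answers a question in \cite[\S5]{AS}.

\begin{ex}\rm
Give $x,y,z,w$ the degrees $(0,1),(0,-1),(1,0),(1,1)$. The Hilbert function of
both $\langle xy,z\rangle$ and $\langle xy,w\rangle$ is the characteristic
function of $\deg(\N^4)=\N\times\Z$. They are joined by $\langle xy,z-w\rangle$.
The direction of an edge is unique \cite[Theorem 8]{AS}, so every edge ideal
between them contains some $z-\alpha w$ but not $z$. No such ideal is
homogeneous for the given grading.
\end{ex}

\section{Three variables}

\begin{theorem}\label{three}
For every affine scheme $Z$ of finite type over $\Z$ there are monomial ideals
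$M,N$ of finite colength in three variables, a direction $c$ and an integer $r$
such that
\[
\Omega_c(M,N)\;\simeq\;Z\times\Gm^{\,r-1}\qquad\mbox{over }\Z .
\]
The ideals $M,N$ are adjacent over a field $\kk$ if and only if $Z$ has a
$\kk$-point.
\end{theorem}

Encoding equations by incidences goes back to von Staudt. It is the basis of the
universality theorems of Mn\"ev \cite{Mn} and Sturmfels \cite{St} and of Vakil's
Murphy's law \cite{Va}. Erman \cite{Er} and Jelisiejew \cite{Je} proved Murphy's
laws for graded Hilbert schemes. The device of placing subspaces in incomparable
degrees appears in work of Payne \cite{Pa} and of Schmiermann \cite{Sch}, who
treats torus-fixed loci of Quot schemes in four or more variables.

\begin{cor}
Let $n\ge3$. Every edge of $\CG_{n,\kk}$ is an edge of $\CG_{n,\mathbb L}$ if and
only if every finite system of polynomial equations over $\Z$ that is solvable
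in $\kk$ is solvable in $\mathbb L$.
\end{cor}

{\sl Proof: }
Edge schemes are affine of finite type over $\Z$, which gives one direction. For
the other, apply Theorem \ref{three} and add the extra variables to $M$ and $N$.
\qed

For instance, $Z={\rm Spec}\,\F_p$ gives an edge that exists only in
characteristic $p$. This pair satisfies the two necessary conditions of
\cite[Theorem 1.3]{HM}, which do not involve the field, yet it is not adjacent
over $\C$. Whether those conditions suffice was left open in \cite{HM}.

{\bf Notation.}
Let $S_0,\dots,S_s\subseteq\{1,\dots,r\}$ satisfy $|S_j|\ge2$, $\max S_j>3$ and
$\min S_j<r-2$. A {\em configuration} over a ring $\CO$ is a tuple
$(B,C_0,\dots,C_s)$ of the following kind. The submodule $B\subset\CO^r$ has
quotient spanned by the images $v_1,\dots,v_r$ of the unit vectors, and both
$v_1,v_2,v_3$ and $v_{r-2},v_{r-1},v_r$ are bases of this quotient. The submodule
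$C_j\subseteq B\cap\CO^{S_j}$ is generated by one vector whose coordinates at
$\min S_j$ and $\max S_j$ are units.

\begin{lemma}\label{staudt}
The sets $S_j$ can be chosen so that the functor of configurations is
represented by $Z\times\Gm^{\,r-1}$.
\end{lemma}

{\sl Proof: }
By naming intermediate results, we can present $Z$ by equations
\begin{equation}\label{normalform}
a_l\;=\;a_k-a_ia_j,
\end{equation}
where each symbol is a variable or one of the constants $0,-1$. Indeed, such
equations express the constant $1$, sums, differences, products and vanishing.

We arrange the indices $1,\dots,r$ in three groups. First come the
{\em points}: $O,E,F$, followed by five points for each equation. Next come the
{\em slopes}: $0$, $\infty$, $-1$, and one for each variable. Last comes a copy
$P^*$ of each point $P$, in reverse order. The sets $S_j$ are
\begin{itemize}
\item $\{P,P^*\}$ for each point $P$,
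\item $\{0,\infty,a\}$ for each slope $a\ne0,\infty$,
\item $\{P,a,Q^*\}$ for each entry $PQ\,\|\,a$ of the following list.
\end{itemize}
The list starts with $OE\,\|\,0$, $\,OF\,\|\,\infty$, $\,EF\,\|-\!1$. For each
equation (\ref{normalform}), with its points $P_1,\dots,P_5$, it contains
$OP_5\,\|\,a_l$ and the entries in the first two columns below.
\[
\begin{array}{ll@{\qquad}l}
EP_1\,\|\,\infty & OP_1\,\|\,a_j & P_1=(1,a_j)\\
P_1P_2\,\|\,0 & OP_2\,\|-\!1 & P_2=(-a_j,a_j)\\
P_2P_3\,\|\,\infty & OP_3\,\|\,a_i & P_3=(-a_j,-a_ia_j)\\
P_3P_4\,\|\,0 & OP_4\,\|\,\infty & P_4=(0,-a_ia_j)\\
P_4P_5\,\|\,a_k & EP_5\,\|\,\infty & P_5=(1,a_k-a_ia_j)
\end{array}
\]

In any configuration, $v_{P^*}$ is a unit multiple of $v_P$. The first two
entries of the list make $v_0$ a combination of $v_O,v_E$, and $v_\infty$ a
combination of $v_O,v_F$, with unit coefficients. So we may use
$v_O,v_0,v_\infty$ as a basis. Every slope other than $\infty$ has the form
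$(0,\mbox{unit},*)$. Every point other than $O$ is listed together with $O$, so it
has the form $(\mbox{unit},*,*)$.

The torus $\Gm^{\,r}/\Gm$ acts by rescaling the $v_i$. A unique element of it
brings a configuration into the form in which $v_P=v_{P^*}=(1,P)$ with
$P\in\CO^2$, $\,E=(1,0)$, $\,F=(0,1)$, and $v_a=(0,1,a)$ for $a\ne\infty$. In this
form the $C_j$ are determined by $B$. The entry $PQ\,\|\,a$ says exactly that
$Q-P$ is a multiple of $(1,a)$, or of $(0,1)$ if $a=\infty$. So the slope labeled
$-1$ has the value $-1$. Each row of the table has the unique solution shown on
its right, and $OP_5\,\|\,a_l$ is equation (\ref{normalform}). Hence the
normalized configurations are the $\CO$-points of $Z$.
\qed

{\sl Proof of Theorem \ref{three}: }
Take $S_0,\dots,S_s$ from Lemma \ref{staudt}. Put $a=s+3$ and $c=(a+1,-a,0)$, and
grade $R=\CO[x,y]$ by $\deg x=a$, $\deg y=a+1$. For $\delta=a(a+1)(r-1)$ we have
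$R_\delta\simeq\CO^r$, with its ordered monomial basis. For
$0\le j\le k\le s+2$, the degrees $d(k,j)=\delta+ak+j$ are distinct and smaller
than $\delta+a(s+3)$. Since $j$ and $k-j$ are smaller than $a$, we have
$R_{d(k,j)}=x^{k-j}y^jR_\delta$. We identify all these pieces with $\CO^r$.

A configuration defines ideals $I'\subseteq I''$ of $R$ with the following
non-zero pieces, where $0\le j\le k$:
\[
\begin{array}{c|cccc}
 & d(s,j) & d(s+1,j),\ d(s+2,j) & \mbox{other }d\ge\delta+a(s+1) & d\ge\delta+a(s+3)\\
\hline
I' & C_j & B & 0\ \mbox{ if }d<\delta+a(s+3) & R_d\\
I'' & \CO^{S_j} & R_d & R_d & R_d
\end{array}
\]
Put $I=I'+zI''+z^2R[z]$. Define $M$ in the same way, replacing $C_j$ by the
coordinate line at $\max S_j$ and $B$ by the span of the last $r-3$ monomials.
Define $N$ using $\min S_j$ and the first $r-3$ monomials. Both are ideals, and
$I\in\Omega_c(M,N)$.

Conversely, let $I$ be an $\CO$-point of $\Omega_c(M,N)$. By Lemma \ref{split} it
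agrees with $M$ wherever $M$ and $N$ agree. Its remaining pieces are direct
summands $C_j$ and $B_{k,j}$ of $\CO^r$, for $k=s+1,s+2$. Multiplication by $x$
and $y$ puts $B_{s+1,j}$ inside $B_{s+2,j}$ and $B_{s+2,j+1}$. The ranks are
equal, so all $B_{k,j}$ are one module $B$. Multiplication by $x$ and $z$ gives
$C_j\subseteq B\cap\CO^{S_j}$. The conditions on forward and backward bases are
the remaining requirements of a configuration. This proves the isomorphism. The
last assertion follows from Lemma \ref{adjacent}, applied in degree $d(s,0)$.
\qed

\section{Partitions}

In two variables there is no third direction in which to impose supports. We
shall store numbers as eigenvalues instead. For running times, a partition is
written out as a Young diagram.

\begin{theorem}\label{two}
There are polynomial time constructions, independent of the field, with the
following properties.

\noindent{\rm (a)} The first turns a finite list of conditions of the forms
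\[
\lambda_i\lambda_j=\lambda_k,\qquad \lambda_i\ne\lambda_j,\qquad
\lambda_i\in\{\lambda_j,\lambda_k\}
\]
into two partitions. They are adjacent over a field $\kk$ if and only if the
list has a solution in $\kk^*$.

\noindent{\rm (b)} The second turns a finite system of polynomial equations over
$\Z$ into two partitions. They are adjacent over an ordered field $\kk$ if and
only if the system has a solution in $\kk$.
\end{theorem}

\begin{cor}\label{consequences}
The graph of partitions has the following properties.

\noindent{\rm (a)} It differs over $\R$ and $\C$, and over any two algebraically
closed fields of different characteristics.

\noindent{\rm (b)} Adjacency is NP-hard over every field $\kk\ne\F_2$.

\noindent{\rm (c)} Adjacency over $\R$ is at least as hard as deciding the real
solvability of polynomial systems. Adjacency over $\Q$ is decidable if and only
if Hilbert's tenth problem over $\Q$ is.
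\end{cor}

{\sl Proof: }
Theorem \ref{two}(a) can express that $\kk^*$ has an element of order $m$. Taking
$m$ prime gives (a). For (b) we encode 3-SAT. Take an unknown $a\ne1$. Represent
each Boolean variable and its negation by distinct unknowns in $\{1,a\}$. Express
a clause with literals $\lambda_1,\lambda_2,\lambda_3$ by
$1\in\{\lambda_1,\mu\}$ and $\mu\in\{\lambda_2,\lambda_3\}$. Part (c) follows
from Theorem \ref{two}(b) and, for the converse, from
\cite[Algorithm 9]{AS}, which computes the edge scheme.
\qed

So, unless ${\rm P}={\rm NP}$, no efficient combinatorial rule describes the
graph of partitions over $\C$. A recent preprint \cite{OAI} announces that
Hilbert's tenth problem over $\Q$ is undecidable. Granting that result, which we
use nowhere else, no algorithm at all decides adjacency of partitions over $\Q$.

From now on $R=\kk[x,y]$ is graded by $\deg x=2$, $\deg y=3$, and $c=(3,-2)$. The
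monomials of each degree are thus listed by increasing $y$-exponent. For unknowns
$\lambda_1,\dots,\lambda_r\in\kk^*$ we write $\ell_i=y^2-\lambda_ix^3$ and
$f_A=\prod_{i\in A}\ell_i$.

{\bf Definition.}
A {\em system} is a finite list of conditions of two kinds.
\begin{itemize}
\item[(N)] $\lambda_a\ne\lambda_b$, where $a<b$. Here we put $A=\{a\}$ and
$B=\{b\}$.
\item[(C$_\delta$)] $f_A-f_B$ is divisible by some non-zero $q\in R_\delta$.
Here $\delta\in\{5,8,20\}$, and $A,B$ are disjoint with $1\le|A|=|B|\le3$.
\end{itemize}
For $\delta=8$ we require that $|A|=3$ and that the list contain the inequalities
$\lambda_a\ne\lambda_b$ for all $a\in A$, $b\in B$.

Since $R_5=\kk\,xy$, condition (C$_5$) says
$\prod_A\lambda_i=\prod_B\lambda_i$. Condition (C$_{20}$) says $f_A=f_B$, for
degree reasons. Finally, $R_8$ is spanned by $x^4$ and $xy^2$. So, outside
characteristic two, (C$_8$) says that
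$\prod_A(t-\lambda_i)-\prod_B(t-\lambda_i)$, viewed as a quadratic in $t$, has a
discriminant that is a square in $\kk$.

\begin{prop}\label{system}
From a system one can construct, in polynomial time and independently of $\kk$,
two partitions that are adjacent over $\kk$ if and only if the system has a
solution in $\kk^*$.
\end{prop}

{\sl Proof of Theorem \ref{two}: }
All conditions in a system are invariant under simultaneous scaling of the
unknowns. So we may let one extra unknown play the role of $1$. Using (C$_{20}$)
we can copy unknowns, and hence allow repetitions in $A$ and $B$. Now
$\lambda_i\lambda_j=\lambda_k\cdot1$ is a condition (C$_5$). The condition
$\lambda_i\in\{\lambda_j,\lambda_k\}$ becomes $\ell_i\ell_{i'}=\ell_j\ell_k$ with
a new unknown $\lambda_{i'}$. This proves (a).

Let $\kk$ be ordered. We have products, quotients and the constant $-1$ at our
disposal, and we must define addition. Write ${\sf A}(a,b,c)$ for (C$_8$) applied
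to the triples $(a,b,c)$ and $(-a,-b,-c)$. Write ${\sf B}(u,v,w)$ for (C$_8$)
applied to $(u,u,v)$ and $(w,w,w)$. Both include their inequalities. The two
discriminants are $-16\,abc\,(a+b+c)$ and $(u-w)^3(u-4v+3w)$. Therefore
\[
{\sf A}(a,b,c)\;\Rightarrow\;abc\,(a+b+c)\le0,\qquad
{\sf B}(u,v,w)\;\Rightarrow\;(u-w)(u-4v+3w)\ge0 .
\]
Conversely, each condition holds if its inequalities hold and its discriminant
vanishes.

The conditions ${\sf A}(1,1,-\kappa)$ and ${\sf B}(1,\kappa^{-4},-\kappa^{-2})$
imply $\kappa(2-\kappa)\ge0$ and $1-4\kappa^{-2}\ge0$. They hold for $\kappa=2$,
so they define the constant $2$. Next, ${\sf A}(1,2,-\kappa)$ and
${\sf B}(\kappa^2,\kappa,1)$ imply $\kappa(3-\kappa)\ge0$ and
$(\kappa+1)(\kappa-3)\ge0$. They hold for $\kappa=3$, so they define $3$. Now
consider
\begin{equation}\label{addition}
{\sf A}(a,b,c),\quad {\sf B}(a,-b/4,c/3),\quad {\sf B}(c,-b/4,a/3),\quad
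{\sf B}(b,-a/4,c/3).
\end{equation}
Put $P=a+b+c$. The last three conditions make $(3a-c)P$, $(3c-a)P$ and $(3b-c)P$
non-negative. If $P\ne0$, then $a,b,c$ all have the sign of $P$, which
contradicts the first condition. So (\ref{addition}) implies $P=0$. Conversely,
(\ref{addition}) holds whenever $a,b>0$ and $P=0$.

Bring the given equations into the form (\ref{normalform}). Write each variable
as a difference of two unknowns, move the terms with a minus sign to the other
side, and add $1$ to both sides. Each equation then equates two short sums of
products of unknowns. Evaluate the partial sums by (\ref{addition}). A solution
of the resulting system yields a solution of the equations. A solution of the
equations yields one of the system, because all the new unknowns in the
differences can be chosen positive. This proves (b).
\qed

We prove Proposition \ref{system} with modules in place of ideals. Let $\Phi$ be
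a graded free $R$-module with an ordered basis $g_1,\dots,g_m$. List the
monomials of $\Phi_d$ first by generator and then by $y$-exponent. A graded
submodule $\CK$ {\em joins} the monomial submodules $\CM^+$ and $\CM^-$ if the
forward and backward bases of $\Phi/\CK$ are their standard monomials.

\begin{lemma}\label{modules}
Suppose $0\le\deg g_k<D$ for all $k$, and that $\CM^\pm$ contain
$\Phi_{\ge D}$. There are monomial ideals $M^\pm\subset R$, of colength
polynomial in $m$ and $D$, such that the $\kk$-points of $\Omega_c(M^+,M^-)$
correspond bijectively to the submodules joining $\CM^+$ and $\CM^-$.
\end{lemma}

{\sl Proof: }
Put $L=3m(D+4)+3$. Choose monomials $m_k$ of degree $L+\deg g_k$ whose
$y$-exponents are $k(D+4)$ or $k(D+4)+1$, and let $J=\langle m_1,\dots,m_m\rangle$.
For $d\le D+2$, the map $g_k\mapsto m_k$ identifies $\Phi_d$ with $J_{L+d}$ and
preserves the order of monomials. Let $M^\pm$ be the image of $\CM^\pm$ together
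with all monomials of degree greater than $L+D+2$. The same recipe turns a
joining submodule into a point of $\Omega_c(M^+,M^-)$.

Conversely, let $I$ be such a point. It suffices to show $I_{L+d}\subseteq J$ for
$0\le d<D$. By Lemma \ref{split}, $I$ equals $J$ in the degrees
$L+D,L+D+1,L+D+2$. Let $\mu$ be a monomial occurring in an element of $I_{L+d}$.
Choose $i,j$ so that $x^i\mu$ and $y^j\mu$ lie in those degrees. Then $m_k$
divides $x^i\mu$ and $m_l$ divides $y^j\mu$ for some $k,l$. The $y$-exponents of
$m_k$ and $m_l$ differ by at most $2(D+2)/3$, so $k=l$. Hence $m_k$ divides $\mu$.
\qed

{\sl Proof of Proposition \ref{system}: }
We may assume that every unknown is used. An {\em occurrence} is a pair $(i,j)$
such that $i$ lies in the set $A\cup B$ of the $j$-th condition. Number the
occurrences $1,\dots,s$ lexicographically. Those of a fixed unknown form an
interval $[\nu',\nu'']$. We call $0$ and the right ends $\nu''$ the
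{\em breaks}.

Put $e_\nu=36+12\nu$. Occurrence $\nu$ receives the {\em backward deadline}
$e_\nu$. It receives the {\em forward deadline} $e_{\nu-1}$ if $\nu>\nu'$, and
$e_{\nu''}$ if $\nu=\nu'$. This cyclic shift will force all occurrences of an
unknown to carry the same eigenvalue.

{\sl Step 1: The construction.}
The basis of $\Phi$ has one block for each condition, in the order of the list.
Each generator $g$ comes with two sets $A_g^\pm$:
\[
\begin{array}{c|ccc}
({\rm C}_\delta)&\alpha&\gamma&\beta\\ \hline
\deg g&\delta&0&\delta\\
A_g^+&B&A&\emptyset\\
A_g^-&\emptyset&B&A
\end{array}
\qquad\qquad
\begin{array}{c|cc}
({\rm N})&\alpha&\gamma\\ \hline
\deg g&6&0\\
A_g^+&B&A\\
A_g^-&\emptyset&A\cup B
\end{array}
\]
For $g$ in block $j$, let $\rho_g^+(d)$ count the $i\in A_g^+$ for which $(i,j)$
has forward deadline greater than $d$. Define $\rho_g^-(d)$ from $A_g^-$ and the
backward deadlines. A monomial $x^uy^vg$ of degree $d$ is {\em forward standard}
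if $v<2\rho_g^+(d)$, and {\em backward standard} if $u<3\rho_g^-(d)$. The
functions $\rho^\pm_g$ are non-increasing and vanish from $D=e_s$ on. So the
other monomials span submodules $\CM^+$ and $\CM^-$ as in Lemma \ref{modules}.

For $d\ge36$, each generator $g$ has at least three monomials of degree $d$. The
forward standard ones are the first $\rho_g^+(d)$, and the backward standard ones
are the last $\rho_g^-(d)$. In total there are $s-\nu$ of each kind for
$e_\nu\le d<e_{\nu+1}$. Moreover:
\begin{itemize}
\item[$(*)$] If $d<e_1$, or if $e_\nu\le d<e_{\nu+1}$ for a break $\nu$, then
each block has equally many forward and backward standard monomials of
degree~$d$.
\end{itemize}
For $d<e_1$ this holds because those of $g$ are counted by
$\tau^{\deg g}(1-\tau^{6|A_g^\pm|})/((1-\tau^2)(1-\tau^3))$. So $\CM^+$ and
$\CM^-$ have the same Hilbert function. In degree $36$, the forward standard
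monomials of each block can be matched with later backward standard ones. By
Lemmas \ref{adjacent} and \ref{modules}, it remains to show that a joining
submodule exists if and only if the system has a solution.

{\sl Step 2: A joining submodule yields eigenvalues.}
Let $\CK$ join $\CM^+$ and $\CM^-$, and put $Q=\Phi/\CK$. The initial segments of
the list of generators filter $Q$, with cyclic {\em forward factors} $Q_g^+$. The
final segments give {\em backward factors} $Q_g^-$. The standard monomials of $g$
are bases of these factors.

Both $x^3$ and $y^2$ map $Q_{e_\nu}$ bijectively to $Q_{e_\nu+6}$, as one sees
from the forward and the backward basis, respectively. So $t=x^{-3}y^2$ is an
automorphism of $Q_{e_\nu}$. It preserves both filtrations, because their members
have the same dimensions in the two degrees.

The map $x^6=y^4t^{-2}:Q_{e_{\nu-1}}\to Q_{e_\nu}$ commutes with $t$. Its first
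expression shows that it is surjective on each forward factor, and its second
that it is surjective on each backward factor. Its kernel is a line, on which $t$
has an eigenvalue $\mu_\nu\in\kk^*$. Exactly one forward factor and one backward
factor drop in dimension here, and both lose the eigenvalue $\mu_\nu$. Hence the
eigenvalues of $t$ on $Q_g^\pm$ in degree $e_\nu$ are the $\mu_\kappa$, where
$e_\kappa$ runs over the deadlines counted by $\rho_g^\pm(e_\nu)$.

Let $\nu$ be a break. By $(*)$ and Lemma \ref{split}, $Q$ is the direct sum of
its blocks in the degrees $e_\nu$ and $e_\nu+6$. So the forward factors and the
backward factors of any one block carry the same multiset of eigenvalues. Compare
two consecutive breaks, and recall that an unknown occurs at most once in a
block. We find that the two deadlines of each occurrence carry the same
eigenvalue. Thus $\mu_{\nu'}=\dots=\mu_{\nu''}$ for the occurrences of the $i$-th
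unknown. We define $\lambda_i$ to be this value.

{\sl Step 3: The eigenvalues solve the system.}
Below degree $e_1=48$, the module $Q$ is the direct sum of its blocks, by $(*)$.
In this range the annihilator of $Q_g^\pm$ has the initial ideal
$\langle y^{2|A_g^+|}\rangle$ or $\langle x^{3|A_g^-|}\rangle$, so it is
principal. Its generator is the homogenized characteristic polynomial of $t$ in
degree $e_0$, which is $f_{A_g^\pm}$. The relation $f_{A_g^\pm}\,g$ has degree at
most $38$, so it lies in the range.

Consider a block (C$_\delta$). Since $\beta$ is not forward standard,
$\beta=\kappa\alpha+q\gamma$ in $Q$ for some $\kappa\in\kk$ and $q\in R_\delta$.
The backward factor of $\gamma$ gives
$f_B\gamma\in R\beta\subseteq R\alpha+Rq\gamma$. Its forward factor then gives
$f_B\in\langle f_A,q\rangle$. Every element of $R_\delta$ is divisible by $x$, and
$f_A,f_B$ are monic in $y$ of the same degree. Hence $f_A-f_B\in\langle q\rangle$.
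If $q=0$, then $f_A=f_B$ and any non-zero $q$ will do.

Consider a block (N), and work modulo the earlier blocks. Since $\alpha$ is not
backward standard, it is a multiple of $\gamma$. The forward factors give
$\alpha=\kappa\ell_a\gamma$ with $\kappa\in\kk$, and $\ell_b\alpha=0$. Let
$d=e_\nu$, where $\nu$ is the last occurrence of $\lambda_a$. Then $Q_\gamma^+$
vanishes in degree $d$. So $x^{d/2}\gamma\in R\alpha$, and
$\ell_bx^{d/2}\gamma=0$. If $\lambda_a=\lambda_b$, it follows that
$x^{d/2}\alpha=0$. But this monomial is forward standard, because $a<b$ makes all
deadlines of $\lambda_b$ at least $d+12$. Hence $\lambda_a\ne\lambda_b$.

{\sl Step 4: A solution yields a joining submodule.}
Let $\lambda$ be a solution. Put $\Lambda=\kk[t,t^{-1}]$, and define
$\phi:R\to\Lambda$ by $\phi(x)=\phi(y)=t^{-1}$. It sends the monomials of $R_d$,
in order, to consecutive powers of $t$. It sends $\ell_i$ to a unit times
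$t-\lambda_i$. A homogeneous polynomial is divisible by $f_A$ exactly when its
image is divisible by $\phi(f_A)$.

For a condition (C$_\delta$) we can choose $q$ coprime to $f_Af_B$. Take $xy$ for
$\delta=5$ and $x^{10}$ for $\delta=20$. For $\delta=8$, any $q$ dividing
$f_A-f_B$ works, as $f_A$ and $f_B$ are coprime. For a condition (N) we take
$q=\ell_a$. Map the block of each condition to
$\Lambda/\phi(f_A)\oplus\Lambda/\phi(f_B)$ by
\[
\gamma\mapsto(1,1),\qquad \alpha\mapsto(0,\phi(q)),\qquad
\beta\mapsto(\phi(q),0).
\]
Together these define an $R$-linear map from $\Phi$ to the direct sum $U$ of all
these summands.

Let $U^i\subseteq U$ be the submodule generated, in each summand
$\Lambda/\phi(f_C)$, by the image of $\prod_{k\in C,\,k>i}\ell_k$. Then
$U^i/U^{i-1}$ has a basis $v_{\nu'},\dots,v_{\nu''}$ indexed by the occurrences of
$\lambda_i$, each taken from the corresponding summand, and $t$ acts on it as the
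scalar $\lambda_i$. Put $W_d=0$ for $d<e_1$ and $W_d=U$ for $d\ge e_s$. For
$e_\nu\le d<e_{\nu+1}$ with $\nu'\le\nu\le\nu''$, put
\[
W_d\;=\;\left\{\begin{array}{ll}
U^{i-1}+{\rm span}\{v_\kappa-v_{\kappa+1}:\nu'\le\kappa\le\nu\}
&\mbox{if }\nu<\nu'',\\
U^i&\mbox{if }\nu=\nu''.
\end{array}\right.
\]
These form an increasing chain of $\Lambda$-submodules. So their preimages
$\CK_d\subseteq\Phi_d$ form a graded submodule $\CK$. We check that it joins
$\CM^+$ and $\CM^-$.

Let $d<e_1$. A block (C$_\delta$) contributes the submodule of
$R/\langle f_A\rangle\oplus R/\langle f_B\rangle$ generated by $(0,q)$, $(1,1)$,
$(q,0)$. Its forward factors are $R/\langle f_B\rangle$, $R/\langle f_A\rangle$
and $0$, because $q$ is coprime to $f_B$ and $f_A\in\langle f_B,q\rangle$. The
backward factors follow by symmetry. A block (N) contributes
$R/\langle\ell_a\ell_b\rangle$ with $\alpha=\ell_a\gamma$. In both cases the
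factor of $g$ is $R/\langle f_{A_g^\pm}\rangle$, which has the required basis.

Let $d\ge e_1$. An initial segment of the generators spans over $\Lambda$ a sum
$F$ of summands of $U$, and each $g$ adds the summands belonging to $A_g^+$. So
$F$ contains an initial segment of $v_{\nu'},\dots,v_{\nu''}$. Consequently
$\dim(F\cap W_d)$ is the number of occurrences in $F$ whose forward deadline is at
most $d$. For $\nu<\nu''$, these are the occurrences of earlier unknowns and those
$\kappa$ with $\nu'<\kappa\le\nu+1$. For a final segment of the generators the
same count gives those $\kappa$ with $\kappa\le\nu$, in accordance with the
backward deadlines.

Hence the factor of $U/W_d$ belonging to $g$ is a cyclic $\Lambda$-module of
dimension $\rho_g^\pm(d)\le3$. Any $\rho_g^\pm(d)$ consecutive powers of $t$ give
a basis of it. So the forward basis uses the first $\rho_g^+(d)$ monomials of $g$,
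and the backward basis uses the last $\rho_g^-(d)$.
\qed

\section{Remaining questions}

Theorem \ref{three} describes the dependence on the field completely for
$n\ge3$. Theorem \ref{two} falls short of this for $n=2$. It reaches arbitrary
equations only over ordered fields, and it says nothing about the scheme
structure of the edges.

{\bf Problem.}
Does Theorem \ref{three} hold in two variables? In particular, are there two
partitions that are adjacent in some positive characteristic but not over $\C$?

Our definition of addition uses two quadratic equations that cannot both be
solvable in an ordered field unless their discriminants vanish. This has no
counterpart over an algebraically closed field.

{\bf Problem.}
Does Theorem \ref{two}(b) extend to all number fields?

{\bf Problem.}
How hard is it to decide adjacency of partitions over $\F_2$?

\end{document}
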